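# A short recursive proof of the matroid max-min allocation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Rothvoss and Zhang proved a polynomial-time rounding theorem for matroid max-min allocation and derived a $(6+\varepsilon)$-approximation for Santa Claus. We prove their theorem in full with two counting arguments and one induction. The proof needs no exchange lemma, layered augmenting tree, collapse operation or signature vector. Changing one greedy rule improves the constant in the theorem from $1/5$ to $1/3$.

## 1. Introduction

Let $\mathcal M$ be a matroid on $X$ with a polynomial-time independence test. Let $W$ be a set of resources with values $p_w\ge 0$, and let $\Gamma(i)\subseteq W$ be the resources that $i\in X$ may receive. Write $p(U)=\sum_{w\in U}p_w$, $p_{\max}=\max_w p_w$ and $n=|X|+|W|$.

Let $Q(T)$ be the set of nonnegative vectors $(x,y)$ such that $x$ lies in the base polytope of $\mathcal M$ and

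$$
\sum_{w\in\Gamma(i)}p_wy_{iw}\ge Tx_i\quad(i\in X),\qquad
\sum_{i:\,w\in\Gamma(i)}y_{iw}\le 1\quad(w\in W),\qquad
y_{iw}\le x_i\quad(w\in\Gamma(i)).
$$

An integral point of $Q(T)$ is a basis together with an assignment of resources that gives each basis element value at least $T$.

**Theorem 1** (Davies, Rothvoss and Zhang [7]). *Let $T\ge0$ and suppose $Q(T)\neq\emptyset$. For every $\varepsilon>0$, one can find an integral point of*
$$Q\big((\tfrac15-\varepsilon)T-\tfrac15p_{\max}\big)$$
*in time $n^{O_\varepsilon(1)}$.*

### Previous work

Asadpour, Feige and Saberi [2] applied Haxell's alternating-tree argument [8] to Santa Claus. They showed that the configuration LP has integrality gap at most 4. Annamalai, Kalaitzis and Svensson [1] obtained a polynomial-time 12.33-approximation using geometrically growing layers and lazy updates. The ratio was improved to $6+\varepsilon$ in [5, 7], and then to $4+\varepsilon$ by Cheng and Mao [6]. The smaller gap bounds 3.534 [9] and 3.4 [4] come from topological arguments and do not give polynomial-time algorithms.

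Bamas, Lindermayr, Megow, Rohwedder and Schlöter [3] extended the local search to a polymatroid setting. They obtain ratio $4+\varepsilon$ for two values and $8+\varepsilon$ in general, measured against the integer optimum.

The simplest proof of Theorem 1 that I know of is the one in [7]. It maintains a layered augmenting tree with two rules for collapsing layers. Its analysis uses ten auxiliary statements, including a matroid exchange lemma and two swapping lemmas. The running time is bounded through a signature vector and the Hardy–Ramanujan estimate for integer partitions.

### What is new

Section 2 proves Theorem 1 for every value of $p_{\max}/T$, in time $n^{O(1/\varepsilon^2)}$ for $\varepsilon<1$. It uses only the basic properties of matroid rank and span. Two changes make it short.

1. **Spans replace exchanges.** A partial solution need not be independent. We only require that its span never shrinks, so we never have to decide which element replaces which.
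2. **One inequality replaces the tree.** The subproblem is to increase the rank while avoiding a reserved set $R$. The only quantitative hypothesis is that $p(R)$ is at most a constant times the missing rank. Whenever the stopping test fails, the same hypothesis holds for a subproblem whose missing rank is larger by a constant factor. This gives both correctness and the running time.

Section 3 changes one greedy rule and obtains a stronger statement.

**Theorem 2.** *Under the hypotheses of Theorem 1, with $\varepsilon<1$, one can find an integral point of $Q\big((\tfrac13-\varepsilon)T-\tfrac13p_{\max}\big)$ in time $n^{O(1/\varepsilon^4)}$.*

This recovers the guarantee originally claimed in [7]. That claim was weakened after Stephen Arndt found that the growth of the layers need not survive a collapse (see the acknowledgements of [7]).

Several ideas are borrowed. Adding and blocking sets come from [8, 2]. Making progress by constant fractions, and using adding sets larger than needed, come from [1]. Lemma 3 is the double count inside the Expansion Lemma of [7], and is reproved here. A recursive form of the local search also appears in [3]. Section 3 uses a version of the limited blocking idea of [6]. No result from these papers is assumed.

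## 2. Proof of Theorem 1

If the target value is at most zero, any basis with $y=0$ will do. Otherwise scale so that $T=1$, and put

$$
\delta=p_{\max},\qquad \beta=\frac{1-\delta}{5}-\varepsilon>0,\qquad K=3\beta+\delta+\varepsilon,\qquad \mu=2\varepsilon,\qquad \gamma=\frac{\varepsilon\mu}{8}.
$$

Then $1-2\beta=K+4\varepsilon$, and $K,\varepsilon,\mu\in(0,1)$.

If $U\subseteq W$ is inclusion-minimal subject to $p(U)\ge t>0$, then deleting any one resource leaves value less than $t$. In particular, $p(U)<t+\delta$.

A **bundle** is a pair $(i,U)$, where $U\subseteq\Gamma(i)$ is minimal subject to $p(U)\ge\beta$. We call $i$ its owner. A **packing** $M$ is a set of bundles with pairwise disjoint resource sets. Its owners may be dependent and may repeat. Write $X(M)$ for its set of owners and $W(M)$ for its set of resources. We say $M$ *avoids* $R\subseteq W$ if $W(M)\cap R=\emptyset$.

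Let $r$ be the rank of $\mathcal M$. The **deficiency** of $Y\subseteq X$ is $\operatorname{def}(Y)=r-\operatorname{rk}(Y)$. The rank, span and deficiency of a packing are those of its set of owners. We say $M'$ *spans* $M$ if $X(M)\subseteq\operatorname{span}(X(M'))$.

Our goal is a packing of deficiency zero. Call $(M,R)$ **admissible** if $M$ is a packing that avoids $R$ and

$$\operatorname{def}(M)\ge1,\qquad p(R)\le K\operatorname{def}(M).$$

### 2.1 The only use of the LP

**Lemma 3.** *Let $0<\alpha<1$, $Y\subseteq X$ and $Z\subseteq W$. If $p(Z)<(1-\alpha)\operatorname{def}(Y)$, then some $i\notin\operatorname{span}(Y)$ has $p(\Gamma(i)\setminus Z)\ge\alpha$.*

*Proof.* Take $(x,y)\in Q(1)$. Every basis has at least $\operatorname{def}(Y)$ elements outside $\operatorname{span}(Y)$. Hence $\sum_{i\notin\operatorname{span}(Y)}x_i\ge\operatorname{def}(Y)$. If the conclusion fails, then $y_{iw}\le x_i$ gives, for every $i\notin\operatorname{span}(Y)$,

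$$\sum_{w\in\Gamma(i)\cap Z}p_wy_{iw}\ \ge\ x_i-x_i\,p(\Gamma(i)\setminus Z)\ \ge\ (1-\alpha)x_i .$$

Summing over these $i$ and using $\sum_i y_{iw}\le1$ gives $p(Z)\ge(1-\alpha)\operatorname{def}(Y)$, a contradiction. ∎

### 2.2 Choosing offers greedily

An **offer** is a pair $(i,U)$ with $U\subseteq\Gamma(i)$. A packing $B$ **blocks** the offer if $p(U\setminus W(B))<\beta$. An offer that is not blocked contains a bundle for $i$ that avoids $W(B)$.

**Lemma 4.** *Let $(M,R)$ be admissible and $d=\operatorname{def}(M)$. In polynomial time one can find $k\ge\mu d$ offers $(i_1,A_1),\dots,(i_k,A_k)$, with the sets $A_j$ disjoint from each other and from $R$, that have the following properties. Put $A=\bigcup_jA_j$.*

*(a) Each $i_j$ lies outside the span of $X(M)\cup\{i_1,\dots,i_{j-1}\}$.*

*(b) If $B\subseteq M$ leaves exactly $f$ of the offers unblocked, then*
$$k-f\le2|B|\qquad\text{and}\qquad p\big(A\cup W(B)\big)\le(K-\varepsilon)|B|+f.$$

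*Proof.* We choose the offers one at a time, each minimal of value at least $2\beta$. Each therefore has value less than $2\beta+\delta<1$.

Suppose $j<\mu d$ offers have been chosen. The set $Y=X(M)\cup\{i_1,\dots,i_j\}$ has deficiency $d-j$. The set $Z=R\cup A_1\cup\dots\cup A_j$ satisfies

$$p(Z)\le Kd+j<(K+4\varepsilon)d-j\le(1-2\beta)(d-j).$$

Lemma 3 with $\alpha=2\beta$ supplies the next offer, which we find by scanning $X$. This proves (a).

For (b), mark one resource in each bundle of $B$. At most $|B|$ offers contain a marked resource. By minimality, the unmarked resources of $B$ have total value at most $\beta|B|$. A blocked offer has value more than $\beta$ inside $W(B)$, so at most $|B|$ blocked offers contain no marked resource. Hence $k-f\le2|B|$.

Outside $W(B)$, a blocked offer has value less than $\beta$ and an unblocked offer has value less than 1. Therefore

$$p\big(A\cup W(B)\big)\le(\beta+\delta)|B|+\beta(k-f)+f. \tag{1}$$

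The right side is at most $(3\beta+\delta)|B|+f=(K-\varepsilon)|B|+f$. ∎

### 2.3 The recursion

The procedure sets aside the bundles $B$ that meet the offers. It recursively increases the rank of the remaining packing $N$, and discards bundles of $B$ as they become redundant.

> **Improve**$(M,R)$
>
> 1. Put $d=\operatorname{def}(M)$ and choose offers by Lemma 4. Let $B$ consist of the bundles of $M$ that meet $A$, and let $N=M\setminus B$.
> 2. Scan $B$, keeping a bundle only if it raises the rank of $N$ together with the bundles already kept.
> 3. From each offer not blocked by $B$, take one bundle that avoids $W(B)$. Let $F$ be the set of these bundles.
> 4. If $\operatorname{def}(N\cup B\cup F)\le d/(1+\gamma)$, return $N\cup B\cup F$.
> 5. Replace $N$ by **Improve**$(N,\ R\cup A\cup W(B))$ and go to step 2.

Step 2 preserves the span of $N\cup B$ and ensures that

$$\operatorname{def}(N)=\operatorname{def}(N\cup B)+|B|. \tag{2}$$

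For $1\le d\le r$, put $h(d)=\lfloor\log_{1+\gamma}(r/d)\rfloor\ge0$.

**Lemma 5.** *Let $(M,R)$ be admissible and $d=\operatorname{def}(M)$. Then* Improve$(M,R)$ *returns a packing that avoids $R$, spans $M$, and has deficiency at most $d/(1+\gamma)$. The total number of calls, including the initial one, is at most $2^{h(d)}$.*

*Proof.* We use downward induction on $d\le r$, so assume the lemma for all larger deficiencies. The loop maintains the following invariant:

$$B\subseteq M,\qquad N\text{ is a packing that avoids }R\cup A\cup W(B),\qquad N\cup B\text{ spans }M. \tag{$*$}$$

It holds after step 1, and step 2 preserves it. It implies that $N\cup B\cup F$ is a packing that avoids $R$ and spans $M$. So any packing returned in step 4 is as required.

*The recursive call is admissible.* Suppose the test in step 4 fails, and put $f=|F|$. Then

$$\operatorname{def}(N\cup B)\ \ge\ \operatorname{def}(N\cup B\cup F)\ >\ \frac d{1+\gamma}\ \ge\ (1-\gamma)d. \tag{3}$$

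Since $N\cup B$ spans $M$, Lemma 4(a) gives $\operatorname{def}(N\cup B\cup F)\le d-f$. Hence $f<\gamma d$. Lemma 4(b) now gives $2|B|\ge k-f>(\mu-\gamma)d\ge\mu d/2$, and therefore

$$\varepsilon|B|\ge2\gamma d. \tag{4}$$

By (2), (3) and (4),

$$\operatorname{def}(N)\ \ge\ (1-\gamma)d+|B|\ \ge\ (1+\gamma)d. \tag{5}$$

Using Lemma 4(b), then (4), and then $K\le1$ together with (5), we get

$$
\begin{aligned}
p\big(R\cup A\cup W(B)\big)&\le Kd+(K-\varepsilon)|B|+\gamma d\\
&\le K(d+|B|)-\gamma d\\
&\le K\operatorname{def}(N).
\end{aligned}
$$

So the input in step 5 is admissible and has deficiency greater than $d$. By induction, the new $N$ avoids $R\cup A\cup W(B)$ and spans the old $N$. Thus step 5 preserves $(*)$.

*Counting calls.* Let $d_1,d_2,\dots$ be the deficiencies of $N$ at the start of the successive executions of step 5. They lie in $[(1+\gamma)d,\ r]$ by (5). The packing returned by one of these calls is the input packing of the next, so $d_{t+1}\le d_t/(1+\gamma)$. Hence

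$$0\le h(d_1)<h(d_2)<\cdots\le h(d)-1.$$

The loop therefore ends, and the total number of calls is at most

$$1+\sum_{s=0}^{h(d)-1}2^s=2^{h(d)}.\qquad ∎$$

**Proof of Theorem 1.** Start with $M=\emptyset$. While $\operatorname{def}(M)\ge1$, the pair $(M,\emptyset)$ is admissible, and we replace $M$ by Improve$(M,\emptyset)$. The deficiency is an integer and strictly decreases, so it reaches zero within $r$ rounds. Choose a basis among the owners, and give each basis element one of its bundles. This is an integral point of $Q(\beta)$.

Each round makes at most $2^{\log_{1+\gamma}r}\le r^{1/\gamma}$ calls. Steps 1–4 take polynomial time, and every pass through the loop ends in a call or a return. Since $\gamma=\varepsilon^2/4$, the total time is $n^{O(1/\varepsilon^2)}$. ∎

The algorithm never solves the LP. If $Q(T)$ is empty, then within the same time bound it either succeeds anyway or fails to find an offer. By Lemma 3, such a failure certifies that $Q(T)$ is empty.

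## 3. From 1/5 to 1/3

This section is not needed for Theorem 1. Section 2.3 used only the statement of Lemma 4, the bounds $K,\varepsilon,\mu\in(0,1)$, and the choice $\gamma=\varepsilon\mu/8$. It gave running time $n^{O(1/\gamma)}$. To prove Theorem 2, it therefore suffices to prove Lemma 4 with

$$\beta=\frac{1-\delta}3-\varepsilon>0,\qquad K=2\beta+\delta+\frac{4\varepsilon}3,\qquad\mu=\frac{\varepsilon^3}2 .$$

Put $\alpha=\beta+\varepsilon$. Then $\beta,\varepsilon<1/3$ and $1-\alpha=K+2\varepsilon/3$.

*Choosing the offers.* Choose offers minimal of value at least $\alpha$, so that each has value less than $\alpha+\delta<1$. Call a bundle of $M$ **closed** once its intersection with the offers chosen so far has value at least $\varepsilon^2$. The new rule is that later offers must avoid all closed bundles.

After $j<\mu d$ offers, at most $j/\varepsilon^2$ bundles are closed, and each has value less than 1. Let $Z$ consist of $R$, the resources of the $j$ offers, and the resources of the closed bundles. Since $2+\varepsilon^{-2}\le\frac43\varepsilon^{-2}$,

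$$p(Z)\le Kd+(1+\varepsilon^{-2})j<\Big(K+\frac{2\varepsilon}3\Big)d-j\le(1-\alpha)(d-j).$$

Lemma 3 supplies the next offer as before, which proves (a).

*Counting blocked offers.* Let $B\subseteq M$. For each bundle of $B$ that meets $A$, mark the last offer that meets it. At most $|B|$ offers are marked. The bundle was not closed when this last offer was chosen, so its intersection with all other offers has value less than $\varepsilon^2$.

The unmarked offers therefore have total value at most $\varepsilon^2|B|$ inside $W(B)$. A blocked offer has value more than $\varepsilon$ there. Hence $k-f\le(1+\varepsilon)|B|\le2|B|$. Inequality (1) still holds and gives

$$p\big(A\cup W(B)\big)\le(2\beta+\delta+\varepsilon\beta)|B|+f\le(K-\varepsilon)|B|+f.$$

This proves (b). As $\gamma=\varepsilon^4/16$, Theorem 2 follows. ∎

## 4. Santa Claus

For completeness we give the reduction from [7]. Each gift $j$ has an integer value $p_j\ge0$ and is wanted by some of the children. We assign gifts to children who want them, and maximize the least total value received by a child.

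Take $c=5$ for Theorem 1 or $c=3$ for Theorem 2. Given a guess $T>0$, call a gift *large* if $p_j\ge T/(c+1)$, and let $W$ be the set of the other gifts. The sets of children that can be matched to large gifts form a transversal matroid. Let $\mathcal M$ be its dual, whose bases are the complements of its bases. Independence in $\mathcal M$ can be tested by bipartite matching.

Suppose $T\le\mathrm{OPT}$. The children who receive a large gift in an optimal solution are contained in a basis of the transversal matroid. Every child outside that basis receives value at least $T$ from $W$. Thus $Q(T)\ne\emptyset$.

The theorem now gives a basis of $\mathcal M$ whose members each receive at least

$$\frac1c\Big(T-\frac T{c+1}\Big)-\varepsilon T=\Big(\frac1{c+1}-\varepsilon\Big)T.$$

All remaining children can be matched to large gifts. A failed run certifies $T>\mathrm{OPT}$, so binary search over $T$ applies. After rescaling $\varepsilon$, Theorem 1 gives the $(6+\varepsilon)$-approximation of [5, 7]. Theorem 2 gives a $(4+\varepsilon)$-approximation, matching [6].
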